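# Optimal Bounds on Gluonic Widths in $J/\psi$ Radiative Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing bounds on $BR(\eta(1760)\to gg)$ assume one particular form factor for the coupling of the resonance to virtual gluons. At leading order we determine the exact range of the two-gluon width of a pseudoscalar over all positive superpositions of pole form factors with a given short-distance scale $\Lambda$ and no singularity in the decay region. Both ends of the range are given in closed form. The usual non-relativistic value, so far quoted as a lower bound, is the upper end. The lower end also holds for dipole and factorized form factors. With BES data and $\rho\rho:\omega\omega=3:1$, every such form factor with $\Lambda\le 2.47$ GeV gives $BR(\eta(1760)\to gg)\ge 0.60\pm0.15$, which exceeds $0.40$ at 90% confidence.

---

Claims that a meson contains glue often rest on its production rate in $J/\psi$ radiative decay. Çakır and Farrar [1] made this quantitative by converting the rate into a branching ratio $BR(R\to gg)$, expected to be $0.1$–$0.2$ for $Q\bar Q$ and $0.5$–$1$ for glueballs. Page and Li [2] obtained in this way $0.4\pm0.3\lesssim BR(\eta(1760)\to gg)\lesssim0.9\pm0.3$. The best lower limit known to us is that of BES [3], $BR(\eta(1760)\to gg)>0.28$ at 90% confidence.

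All of these results use the loop integral of ref. [4], in which $R$ couples to virtual gluons as parapositronium does to photons. A non-relativistic $Q\bar Q$ form factor is thus used to argue that the state is not $Q\bar Q$. Close, Farrar and Li [5] pointed out that the form factor need not be universal, and left the consequences open. Light-cone $Q\bar Q$ vertices have been evaluated [6, 7], recently with relativistic corrections for the quarkonium [8], but these are again particular models.

In this letter we replace the model by inequalities. We first prove that the two-gluon loop has a positive kernel, and deduce optimal upper and lower bounds on $\Gamma(R\to gg)$. We then evaluate the extremal loop analytically and extend the lower bound to form factors which fall faster. Finally we apply the results to $\eta(1760)$ and discuss the $Q\bar Q$ hypothesis and $\Upsilon$ decay. The idea of bounding a dispersive amplitude by comparing form factors is known from $\pi^0\to e^+e^-$ [9].

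From $J/\psi\to\gamma\omega\omega$, BES [3] find a mass $m=1744\pm10\pm15$ MeV, a width $244^{+24}_{-21}\pm25$ MeV and

$$BR(J/\psi\to\gamma\eta(1760))\,BR(\eta(1760)\to\omega\omega)=(1.98\pm0.08\pm0.32)\times10^{-3}. \tag{1}$$

We use these values together with $BR(J/\psi\to\gamma gg)=(8.8\pm1.1)\%$ [10]. As in refs. [1–3], we work at leading order, with a non-relativistic quarkonium and a narrow resonance.

Let a vector quarkonium $V$ of mass $M$ decay to a photon of momentum $k$ and a pseudoscalar $R$ of momentum $p=k_1+k_2$, where $k_{1,2}$ are the gluon momenta. We write

$$q=k_1-k_2,\quad s_i=k_i^2,\quad r=1-x=\frac{m^2}{M^2},\quad \kappa=k\cdot p=\frac{M^2-m^2}{2},$$

and $\bar v=1-v$ for any fraction $v$. The most general $Rgg$ vertex is $\delta^{ab}\,g\,F(s_1,s_2)\,\epsilon^{\mu\nu\rho\sigma}k_{1\rho}k_{2\sigma}$, with $F$ symmetric and $F(0,0)=1$. It gives $\Gamma(R\to gg)=|g|^2m^3/8\pi$. Contracting it with the six diagrams for $V\to\gamma gg$ yields, up to a factor independent of $F$ [7, Eq. 2.22],

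$$\mathcal H[F]=-\frac{M^2}{m^2\kappa}\int\frac{d^4k_1}{i\pi^2}\,\frac{(m^2-q^2)\,N(q)\,F(s_1,s_2)}{4\,D_1D_2\,s_1s_2}, \tag{2}$$

$$N(q)=\kappa q^2-(k\cdot q)(p\cdot q),\qquad D_{1,2}=\tfrac14\left[(q\mp k)^2-M^2\right].$$

The non-relativistic form factor is $F_0=m^2/(m^2-s_1-s_2)$. We verify below that $\mathcal H_0\equiv\mathcal H[F_0]$ equals $-H_{PS}(x)$ of refs. [1, 4]. Since the amplitude is linear in $gF$, the relation of ref. [1, Eq. 16] becomes

$$BR(V\to\gamma R)=BR(V\to\gamma gg)\,\frac{x\,|\mathcal H[F]|^2}{8\pi(\pi^2-9)}\,\frac{m\,\Gamma(R\to gg)}{M^2}. \tag{3}$$

Let $\Gamma_0$ be the width extracted from a given rate with $F=F_0$. The true width is then $\Gamma_0|\mathcal H_0|^2/|\mathcal H[F]|^2$.

We consider the form factors

$$F=\int d\rho(A,B)\,F_{AB},\qquad F_{AB}=\frac1{1-s_1/A-s_2/B},\qquad A,B\ge m^2, \tag{4}$$

where $\rho$ is any probability measure symmetric in $A$ and $B$. This is a representation of Nakanishi type [11]. Exchange of a constituent of mass $\mu$ and momentum $k_1-up$ gives $F_{AB}$ with $\bar uA=uB=\mu^2+u\bar um^2$. The condition $A,B\ge m^2$ says that no pole lies inside the region accessible in the decay of $R$. The scale of the form factor is defined by its short-distance limit, as for photons [12]:

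$$\Lambda^2=\lim_{Q^2\to\infty}Q^2F(-Q^2,0)=\int A\,d\rho=\int B\,d\rho. \tag{5}$$

The non-relativistic model is the corner $A=B=m^2$, with $\Lambda=m$.

Let $\mathcal H_\Lambda$ be the loop for the single pole $\Lambda^2/(\Lambda^2-s_1-s_2)$, and write $\mathcal H_0=h_0+ia$ and $h_\Lambda=\mathrm{Re}\,\mathcal H_\Lambda$. Our main result is that *every form factor in Eq. 4 with scale $\Lambda$ satisfies*

$$\mathrm{Im}\,\mathcal H[F]=a,\qquad h_0\le \mathrm{Re}\,\mathcal H[F]\le h_\Lambda . \tag{6}$$

*When $h_0\ge0$, as in the decays considered here, it follows that*

$$\boxed{\;\Gamma_0\,\frac{h_0^2+a^2}{h_\Lambda^2+a^2}\;\le\;\Gamma(R\to gg)\;\le\;\Gamma_0\;} \tag{7}$$

*and neither bound can be improved for any $\Lambda$.*

The proof rests on the positivity of

$$\Theta_n(v,L)\equiv\mathcal H\!\left[\frac{s_1s_2}{(L-\bar vs_1-vs_2)^n}\right],\qquad n\ge3,\quad 0\le v\le1,\quad L>v\bar vm^2. \tag{8}$$

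To establish this, put $\xi=2v-1$ and $\delta=4(L-v\bar vm^2)>0$. Using $k^2=0$,

$$L-\bar vs_1-vs_2=\frac{\delta-(q-\xi p)^2}{4},\qquad \frac1{D_1D_2}=\int_{-1}^1\frac{8\,d\eta}{[M^2-(q+\eta k)^2]^2}.$$

We combine these two denominators with Feynman parameters $\bar z$ and $z$, and shift $q=\ell+P$ with $P=\bar z\xi p-z\eta k$. The combined denominator is $\mathcal M-\chi-\ell^2$, where

$$\mathcal M=zM^2+\bar z\delta-z\bar z\xi^2m^2,\qquad \chi=2z\bar z\xi\eta\kappa .$$

Since $\xi^2m^2+2|\xi|\kappa\le M^2$, we have

$$\mathcal M-|\chi|\ge z^2M^2+\bar z\delta>0. \tag{9}$$

Hence $\Theta_n$ is real. In the numerator, $N(P)=-\kappa\chi/2$ and $m^2-P^2=C+\chi$, with $C=m^2(1-\bar z^2\xi^2)\ge0$. Averaging over the direction of $\ell$ gives

$$\langle(m^2-q^2)N(q)\rangle=(C+\chi-\ell^2)\left(\tfrac34\kappa\ell^2+N(P)\right)-\ell^2N(P).$$

After a Wick rotation, with $t=-\ell^2$,

$$\Theta_n=4^{n-2}n(n+1)\frac{M^2}{m^2}\int_0^1\!dz\,z\bar z^{\,n-1}\int_{-1}^1\!\frac{d\eta}2\int_0^\infty\!t\,dt\;\frac{3t^2+(3C+7\chi)t+2\chi(C+\chi)}{(t+\mathcal M-\chi)^{n+2}}. \tag{10}$$

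The last fraction is a power series in $\chi$ with non-negative coefficients, and it converges by Eq. 9. The $\eta$ integration removes the odd powers, and the constant term is positive. Therefore $\Theta_n>0$.

To connect this with Eq. 4 we use the identity

$$\frac{F_{AB}}{s_1s_2}=\int_0^1dv\int_0^{L_{AB}(v)}\frac{2\,dL}{(L-\bar vs_1-vs_2)^3},\qquad L_{AB}(v)=\min(vB,\bar vA). \tag{11}$$

It is checked by integrating over $L$ and splitting the $v$ integral at $A/(A+B)$. The result is $1/(s_1s_2)+F_{AB}/(Bs_1)+F_{AB}/(As_2)$, which equals the left-hand side.

Each pole thus corresponds to a triangle in the $(v,L)$ plane. The smallest triangle is that of $F_0$. Its upper boundary $L_0(v)=m^2\min(v,\bar v)$ lies above the parabola $L=v\bar vm^2$, so that Eq. 8 applies to the whole region above it. Subtracting this triangle,

$$\mathcal H[F]-\mathcal H_0=\int d\rho\int_0^1dv\;\Phi\big(v,L_{AB}(v)\big),\qquad \Phi(v,L)=2\int_{L_0(v)}^L\Theta_3(v,L')\,dL'. \tag{12}$$

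The right-hand side is real and non-negative, which proves the first two statements in Eq. 6. Moreover $\partial_L\Phi=2\Theta_3>0$ and $\partial_L^2\Phi=-6\Theta_4<0$. Jensen's inequality and Eq. 5 then give

$$\int d\rho\;\Phi(v,L_{AB})\le\Phi\Big(v,\int d\rho\,L_{AB}\Big)\le\Phi\big(v,\Lambda^2\min(v,\bar v)\big). \tag{13}$$

The $v$ integral of the last expression is $h_\Lambda-h_0$. This completes the proof of Eqs. 6 and 7. Optimality is shown after Eq. 16.

We now evaluate $\mathcal H_\Lambda$, in units where $M=1$. With $t=-q^2$ and $\lambda=2\Lambda^2-r$, the form factor is $(r+\lambda)/(t+\lambda)$, so the angular integration can be done first. We start from spacelike $p$ and small $\kappa$ and continue analytically afterwards. From $s_1+s_2=(r-t)/2$, $p\cdot q=2s_1+(t-r)/2$ and the symmetry $q\to-q$,

$$\left\langle\frac{N}{D_1D_2s_1s_2}\right\rangle=\frac4{t-r}\left\langle\frac{\kappa t+\frac12(t-r)\,k\cdot q}{D_1D_2s_1}\right\rangle,\qquad \frac1{D_1D_2}=16\sum_{j\ge0}\frac{(2k\cdot q)^{2j}}{(t+1)^{2j+2}}.$$

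Because $k^2=0$, the polynomial $(k\cdot q)^j$ is harmonic and selects a single term in the Gegenbauer expansion of $1/s_1$:

$$\left\langle\frac{(k\cdot q)^j}{s_1}\right\rangle=-\frac{4(-\kappa)^j}{(j+1)\,t}\quad(t>-r),\qquad \left\langle\frac{(k\cdot q)^j}{s_1}\right\rangle=\frac{4(\kappa t/r)^j}{(j+1)\,r}\quad(t<-r).$$

Summing the series gives $\langle N/D_1D_2s_1s_2\rangle=64K_\pm/[\kappa t(r-t)]$ in the two regions respectively. With $w=2\kappa/(t+1)$ and $w'=wt/r$,

$$K_+=tw\,\mathrm{artanh}\,w+\frac{t-r}4\ln(1-w^2),\qquad K_-=-tw\,\mathrm{artanh}\,w'+\frac{t-r}4\ln(1-w'^2). \tag{14}$$

Now continue to $r>0$ through the upper half plane, and to $2\kappa=x$. The boundary $t=-r$ becomes negative, so $K_-$ is subtracted on $-r<t<0$. The logarithms remain real there, since $|w|,|w'|\le1$. Define

$$J(\lambda)=\int_{-r}^\infty\frac{K_+-\theta(-t)K_-}{t+\lambda}\,dt. \tag{15}$$

The remaining factors in Eq. 2 combine as

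$$\frac{4}{rx^2}\,\frac{(t+r)(r+\lambda)}{(t-r)(t+\lambda)}=\frac{4}{rx^2}\left[\frac{2r}{t-r}+\frac{\lambda-r}{t+\lambda}\right].$$

Restoring units, we obtain

$$\mathcal H_0=\frac8{x^2}J(-r-i0),\qquad h_\Lambda=h_0+\frac8{x^2}\left(\frac{\Lambda^2}{m^2}-1\right)J(\lambda),\qquad \lambda=\frac{2\Lambda^2-m^2}{M^2}. \tag{16}$$

The lower bound in Eq. 7 is attained by the single pole. For the rest of the range, give weight $1-\epsilon$ to $A=B=m^2$ and weight $\epsilon$ to $A=B=m^2+(\Lambda^2-m^2)/\epsilon$. This leaves $\Lambda$ unchanged. By Eq. 16,

$$\mathrm{Re}\,\mathcal H=h_0+\frac8{x^2}\left(\frac{\Lambda^2}{m^2}-1\right)J(\lambda_\epsilon),\qquad \lambda_\epsilon=r+\frac{\lambda-r}{\epsilon}.$$

As $\epsilon$ decreases from 1 to 0, this moves continuously from $h_\Lambda$ to $h_0$. Every width between the two bounds therefore occurs.

The integral $J$ can be done exactly. Its numerator is $\frac{xt}{2(t+1)}U-\frac{t-r}4W$, where

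$$U=\ln\frac{1+w}{1-w}+\theta(-t)\ln\frac{1+w'}{1-w'},\qquad W=-\ln(1-w^2)+\theta(-t)\ln(1-w'^2).$$

Substitute $t=y-r$ in the terms containing $w$, and $t=-r/(1+y)$ in those containing $w'$. Then $w$ and $-w'$ both become $x/(y+x)$, with $0<y<\infty$. The two sets of terms combine under the measure

$$dy\left[\frac1{y+c}-\frac1{y+c/\lambda}+\frac1{y+1}\right],\qquad c=\lambda-r.$$

We use $\int_0^\infty\frac{dy}{y+c}\ln\frac{y+\alpha}{y+\beta}=\mathrm{Li}_2(1-\beta/c)-\mathrm{Li}_2(1-\alpha/c)$ and abbreviate

$$\Delta(\alpha)=\mathrm{Li}_2\!\left(1-\frac{\alpha\lambda}{c}\right)-\mathrm{Li}_2\!\left(1-\frac{\alpha}{c}\right).$$

The three integrals needed are

$$\int\frac{U\,dt}{t+\lambda}=\frac{\pi^2}6-\mathrm{Li}_2(1-2x)+\Delta(2x),\qquad \int W\,dt=\frac{2x^2\ln2x}{2x-1},$$

$$\int\frac{W\,dt}{t+\lambda}=\frac{\pi^2}6+\mathrm{Li}_2(1-2x)-2\,\mathrm{Li}_2(r)+2\Delta(x)-\Delta(2x).$$

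Partial fractions in $t$ then give

$$\begin{aligned}J(\lambda)={}&\frac x2\left[\frac{\pi^2}6-\mathrm{Li}_2(1-2x)-\frac{x\ln2x}{2x-1}+\frac{\lambda\,\Delta(2x)}{\lambda-1}\right]\\&+\frac{\lambda+r}4\left[\frac{\pi^2}6+\mathrm{Li}_2(1-2x)-2\,\mathrm{Li}_2(r)+2\Delta(x)-\Delta(2x)\right].\end{aligned} \tag{17}$$

At $\lambda=-r$ the second line vanishes and $\Delta(2x)=\mathrm{Li}_2(r)-\mathrm{Li}_2(1/r)$. Hence

$$\mathcal H_0=\frac4x\left[\frac{\pi^2}6-\mathrm{Li}_2(1-2x)-\frac{x\ln2x}{2x-1}+\frac r{1+r}\left(2\,\mathrm{Li}_2(r)-\frac{\pi^2}3+\frac12\ln^2r-i\pi\ln r\right)\right]. \tag{18}$$

This is exactly $-H_{PS}(x)$ of ref. [1, Eq. 17], which checks the continuation and fixes the normalization of Eq. 3. For $J/\psi\to\gamma\eta(1760)$ we have $x=0.6829$ and

$$h_0=5.467,\qquad a=5.089,\qquad b\equiv m^2\frac{\partial h_\Lambda}{\partial\Lambda^2}\bigg|_{\Lambda=m}=\frac{8J(r)}{x^2}=5.541. \tag{19}$$

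A hybrid or glueball form factor may fall faster than Eq. 4 allows. We therefore admit arbitrary positive mixtures of the poles $F_{AB}$, the dipoles $F_{AB}^2$ and the factorized forms

$$G_{AB}=\frac1{(1-s_1/A)(1-s_2/B)},$$

still with $A,B\ge m^2$. Now $\Lambda^2$ denotes the mean value of $A$, or equivalently of $B$. *For $J/\psi\to\gamma\eta(1760)$ the lower bound in Eq. 7 holds unchanged for all these mixtures.*

To see this, take $n\ge3$ factors $E_i=1-s_1/A_i-s_2/B_i$ with $m^2\le A_i,B_i\le\infty$, one of which may be replaced by $-s_2$. Any Feynman combination of them is a positive multiple of $L-\bar vs_1-vs_2$ with $L\ge\bar vm^2$. By Eq. 10, $\mathcal H[s_1s_2/E_1\cdots E_n]$ is real and non-negative. By symmetry the same holds with $-s_1$ in place of $-s_2$. We apply this to

$$F_{AB}-F_{AB}^2=s_1s_2F_{AB}^2\left[\frac1{A(-s_2)}+\frac1{B(-s_1)}\right],\qquad F_{AB}-G_{AB}=\frac{s_1s_2F_{AB}G_{AB}}{AB},$$

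$$\frac{\partial F_{AB}^2}{\partial A}=\frac{2s_1s_2F_{AB}^3}{A^2(-s_2)}. \tag{20}$$

The first two identities show that $F_{AB}^2$ and $G_{AB}$ give the same imaginary part as $F_{AB}$ and no larger a real part. The third, with its counterpart for $B$, shows that $\mathrm{Re}\,\mathcal H[F_{AB}^2]$ is smallest at $A=B=m^2$.

For $A=B=\Lambda^2$ we have $F^2=F-\Lambda^2\,\partial F/\partial\Lambda^2$, so this smallest value is $h_0-b$. It also bounds the factorized forms from below, because $G_{AB}=\int_0^1d\sigma\,F^2_{A/\sigma,\,B/\bar\sigma}$. Together with Eq. 13, every mixture obeys

$$-0.07\simeq h_0-b\le\mathrm{Re}\,\mathcal H\le h_\Lambda. \tag{21}$$

Thus $|\mathcal H|\le|\mathcal H_\Lambda|$, as claimed. The upper bound on the width relaxes to the unitarity value [1], $\Gamma_0|\mathcal H_0|^2/a^2=2.15\,\Gamma_0$. This is also optimal, since $\mathrm{Re}\,\mathcal H$ changes sign within the enlarged class.

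We turn to the data. Eqs. 1, 3 and 19 give¹

$$\Gamma_0\,BR(\eta(1760)\to\omega\omega)=71\pm15\ \text{MeV}.$$

Dividing by the total width and using Eq. 7,

$$BR(\eta(1760)\to gg)\,BR(\eta(1760)\to\omega\omega)\ge(0.29\pm0.07)\,\frac{|\mathcal H_0|^2}{|\mathcal H_\Lambda|^2}. \tag{22}$$

Following ref. [2], we take the nonet ratio $\rho\rho:\omega\omega=3:1$, so that $BR(\eta(1760)\to\omega\omega)\le\frac14$.² Evaluating Eq. 17 gives the following lower bounds. The errors are experimental, and the last column is the one-sided Gaussian limit.

| $\Lambda^2/m^2$ | $\Lambda$ (GeV) | $J(\lambda)$ | $h_\Lambda$ | $\lvert\mathcal H_0/\mathcal H_\Lambda\rvert^2$ | $BR(\eta(1760)\to gg)\ge$ | 90% C.L. |
|---|---|---|---|---|---|---|
| 1 | 1.74 | 0.323 | 5.47 | 1 | $1.16\pm0.29$ | 0.79 |
| 2 | 2.47 | 0.211 | 9.09 | 0.514 | $0.60\pm0.15$ | 0.40 |
| 3 | 3.02 | 0.171 | 11.3 | 0.362 | $0.42\pm0.11$ | 0.28 |
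| 4 | 3.49 | 0.147 | 13.0 | 0.286 | $0.33\pm0.08$ | 0.22 |
| 9 | 5.23 | 0.093 | 18.3 | 0.155 | $0.18\pm0.05$ | 0.12 |

Since $h_\Lambda$ increases with $\Lambda$, each row holds for all smaller scales in the class. Some limit on $\Lambda$ is unavoidable: $h_\Lambda$ grows as $(3M^2/m^2)\ln\Lambda^2$, so the $J/\psi$ rate alone implies no positive lower bound.

Earlier work fixed $\Lambda=m$. For comparison, the two-photon form factor of the $\eta_c$ has $\Lambda^2=8.5\pm0.6\pm0.7$ GeV$^2$ [13], close to its squared mass. Allowing $\Lambda^2$ up to twice the conventional value, we obtain

$$BR(\eta(1760)\to gg)\ge0.60\pm0.15\qquad(\Lambda\le\sqrt2\,m) \tag{23}$$

for every shape considered above. This lies in the range associated with gluonic states. The 90% limit of 0.40 exceeds that of BES because the $\rho\rho$ modes are counted. What Eq. 7 adds is that the limit holds for a whole class of form factors, with the best possible constant.

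The table shows that $BR(\eta(1760)\to gg)\le0.2$, as expected for $Q\bar Q$, would need $\Lambda$ of about 5 GeV or more. For $Q\bar Q$, however, a large $\Lambda$ also requires a large decay constant. Concavity gives $h_\Lambda\le h_0+b(\Lambda^2/m^2-1)$. Since $b<|\mathcal H_0|=7.47$, it follows that $|\mathcal H_\Lambda|\le|\mathcal H_0|\Lambda^2/m^2$.

At leading twist a pure $Q\bar Q$ state has $|g|\Lambda^2=\frac{4\pi}3\alpha_Sf\langle u^{-1}\rangle$ [7, Eq. 2.10]. Here $f$ is the decay constant summed over flavours, and $\langle u^{-1}\rangle$ is the inverse moment of the distribution amplitude. For any $\Lambda$ and any form factor in Eq. 4 we then have

$$\Gamma_0\le\frac{\Lambda^4}{m^4}\,\Gamma(R\to gg)=\frac{2\pi}{9m}\,\alpha_S^2f^2\langle u^{-1}\rangle^2. \tag{24}$$

With $\alpha_S=0.35$, $\langle u^{-1}\rangle=3$ and a ground-state value $f=\sqrt3\times130$ MeV, the right-hand side is 22 MeV. The data require $\Gamma_0\ge280\pm60$ MeV, about thirteen times more. This disfavours pure $Q\bar Q$ but does not exclude it, since with the same inputs the $\eta'$ exceeds Eq. 24 by a factor of six.

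Eq. 7 applies equally to $\Upsilon\to\gamma\eta(1760)$, where $h_0=7.5$. The upper bound of ref. [2], which amounts to $\Gamma(\eta(1760)\to gg)\lesssim54$ MeV, therefore extends to every form factor in Eq. 4. It conflicts with Eq. 23, as it already does with the width found by BES.

We do not impose this upper bound. It comes from a search for peaks in the photon spectrum, and was applied to a state then thought to be four times narrower. Moreover, Eq. 3 with $F_0$, normalized to $J/\psi\to\gamma\eta'$, predicts $BR(\Upsilon\to\gamma\eta')\approx1.4\times10^{-4}$, against a limit of $1.9\times10^{-6}$ [10]. We therefore keep to $J/\psi$ decay, where the method has been tested on the tensor mesons [5].

Our inequalities control the form-factor dependence of the leading-order amplitude. They do not control radiative, relativistic or finite-width corrections, which the $\eta'$ comparisons show may be large. Nor do they cover general weights of indefinite sign, or poles inside the decay region. As an example of the latter, Eq. 17 at $\Lambda^2=m^2/2$ gives $|\mathcal H_\Lambda|^2=17$, compared with $|\mathcal H_0|^2=56$. The lower bound on the width survives in this case, but we have no general proof for such poles.

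On the experimental side, a joint partial wave analysis of $J/\psi\to\gamma\omega\omega$ and $\gamma\rho\rho$ at BESIII would replace the nonet ratio by a measurement. Single-tag two-photon production at Belle II could indicate the scale $\Lambda$, to the extent that the photon and gluon form factors are alike. Eqs. 7, 16 and 17 are not specific to $\eta(1760)$, and can be used for other pseudoscalar candidates such as $X(2370)$.

---

¹ BES quote $98\pm16$ MeV, using the older value $BR(J/\psi\to\gamma gg)\approx6\%$ built into the formula of ref. [5]. The measured value used here lowers all our bounds. Our $x|\mathcal H_0|^2=38.1$ agrees with the value 39 which they read from a figure.

² This agrees with the ratio of total rates for $J/\psi\to\gamma\rho\rho$ and $\gamma\omega\omega$, $(4.5\pm0.8)/(1.59\pm0.33)$ [2]. It is not established for the resonance itself. The DM2 $\rho^0\rho^0$ signal used in ref. [2], fitted with a much narrower state, is far smaller than Eq. 1, and the pseudoscalar assignment in $4\pi$ has been questioned [14]. Eq. 22 does not depend on this assumption.

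**References**

[1] M.B. Çakır and G.R. Farrar, Phys. Rev. D50 (1994) 3268, hep-ph/9402203.

[2] P.R. Page and X.-Q. Li, hep-ph/9610250.

[3] M. Ablikim et al. (BES), Phys. Rev. D73 (2006) 112007, hep-ex/0604045.

[4] J.G. Körner, J.H. Kühn, M. Krammer and H. Schneider, Nucl. Phys. B229 (1983) 115.

[5] F.E. Close, G.R. Farrar and Z. Li, Phys. Rev. D55 (1997) 5749, hep-ph/9610280.

[6] J.H. Kühn, Phys. Lett. B127 (1983) 257.

[7] J.-K. He and Y.-D. Yang, arXiv:1903.11430.

[8] J.-K. He, C.-J. Fan and C. Wang, arXiv:2607.23737; C. Wang, C.-J. Fan and J.-K. He, arXiv:2610.33662.

[9] A.E. Dorokhov and M.A. Ivanov, Phys. Rev. D75 (2007) 114007.

[10] S. Navas et al. (Particle Data Group), Phys. Rev. D110 (2024) 030001.

[11] N. Nakanishi, Phys. Rev. 130 (1963) 1230.

[12] S.J. Brodsky and G.P. Lepage, Phys. Rev. D24 (1981) 1808.

[13] J.P. Lees et al. (BaBar), Phys. Rev. D81 (2010) 052010, arXiv:1002.3000.

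[14] D.V. Bugg et al., Phys. Lett. B353 (1995) 378.
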